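\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Heat Capacity of the Hard-Sphere Bose-System in the Circular Approximation: from Finite $N$ to the Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recursion of Vakarchuk and Rovenchak for $N$ hard-sphere bosons is solved at large $N$, uniformly in temperature across the transition. The heat capacity per particle converges to an explicit continuous curve, and the largest deviation from it is exactly of order $N^{-1/3}$. The rounding of the transition is expressed through the Airy function. This rules out the extrapolation $C_N^{\max}/N\simeq13.6-12.9N^{-0.0608}$. For the helium parameters it is proved that $T_c<2.05$~K and that the bulk heat capacity stays below $6.8$ up to $2.3$~K. An approximate evaluation gives $T_c\simeq1.9$~K and the value $2.5$ there. The solution covers a class of recursions with cycle weights $l^{-\gamma}$, $3/2\le\gamma<2$, and $N$-dependent coefficients. In none of them can the maxima rise to their limit more slowly than $N^{-1/3}$.
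\end{abstract}

\section{Introduction}

Liquid ${}^4$He has a sharp heat capacity peak at $2.17$~K, which has been attributed to Bose statistics since London's work. Feynman~\cite{Feynman} gave this idea a workable form: the partition function is a sum over permutations, and the transition is the appearance of long cycles. For free particles this sum obeys a recursion in the particle number~\cite{Borrmann}.

Much is now known about the real peak. Experiment~\cite{Lipa} and calculations for the $XY$ universality class~\cite{Campostrini} agree that the critical exponent $\alpha$ is small and negative. Path integral simulations give the transition temperature of hard spheres~\cite{Gruter}. For the dilute gas there are rigorous upper bounds on this temperature~\cite{SU,Nam}, and a proof of condensation has recently been announced~\cite{OpenAI}. These rigorous works do not address the heat capacity maxima.

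Vakarchuk and Rovenchak~\cite{VR} proposed reaching the peak from small systems. They extended the recursion to hard spheres by means of two approximations, the circular and the free-volume one. They then fitted the maxima for $N\le18$ by
\begin{equation}\label{fit}
C_N^{\max}/N\simeq13.6-12.9\,N^{-\varepsilon},\qquad\varepsilon=0.0608,
\end{equation}
and placed the transition at $2.1$--$2.3$~K. For free particles they observed $\varepsilon=1/3$. The theoretical calculation of $\varepsilon$ was posed as an open problem.

The ideal gas has since been studied in detail. Kocharovsky and Kocharovsky~\cite{KK} found the scaling form of its heat capacity in a periodic box, including the scale $N^{-1/3}$, and this was extended to other traps~\cite{Tarasov}. Weak interactions have been included in canonical recursions perturbatively~\cite{Soares}. The closest mathematical works are those of Bogachev and Zeindler~\cite{BZ} and of Elboim and Peled~\cite{EP}, which follow Betz and Ueltschi~\cite{BU}. They find the critical density and the cycle statistics for independent cycles, and we use contour integrals of the same kind. Their results do not apply directly to the recursion of Ref.~\cite{VR}, where the free-volume factors couple the cycles. A maximum of $C_N$ also requires two temperature derivatives, controlled uniformly through the transition.

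The aim of this paper is to replace the fit (\ref{fit}) by a solution of the recursion. The hard core is not treated as a small perturbation: the solution holds at every density for which the free volume is positive, including that of helium. We also show that no recursion in a much wider class can produce a law like (\ref{fit}). All statements concern these recursions, not the unapproximated hard-sphere Hamiltonian.

Section~II defines the recursion and the class. Section~III gives the partition function for independent cycles. The laws for the maxima are derived in Section~IV and compared with the published data for free particles. Section~V treats the coupling between cycles and the hard spheres.

\section{General statements}

Let $\rho=N/V$ be fixed and let $\lambda=(2\pi\hbar^2/m^*T)^{1/2}$. The recursion of Ref.~\cite{VR} runs over $n=1,\dots,N$ at constant volume:
\begin{equation}\label{rec}
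Z_n=\frac{V}{n\lambda^3}\sum_{l=1}^n b'_l(n)Z_{n-l},\qquad Z_0=1.
\end{equation}
For spheres of diameter $a$ put $\eta=4\pi\rho a^3/3$ and $w_k=1-\eta k/N$. We assume $\eta<1$. The coefficients are
\begin{equation}\label{b}
b'_1=w_{n-1},\quad b'_2=w_{n-2}^2I_1,\quad
b'_l=w_{n-l}^2\,w_{n-3}\Big(\prod_{k=3}^{l-1}w_{n-k}\Big)I_{l-1}\quad(l\ge3).
\end{equation}
The ring integrals can be written as
\begin{equation}\label{ring}
I_{l-1}=\kappa^lp_l,\qquad p_l=\int\hat f^{\,l}\,\frac{d^3Q}{(2\pi)^3}=f^{*l}(0)\quad(l\ge2).
\end{equation}
Here $f({\bf r})=\kappa^{-1}e^{-\pi r^2}{\bf 1}_{r>a/\lambda}$, the constant $\kappa$ makes $f$ a probability density, and $\hat f$ is its Fourier transform. We set $p_1=1/\kappa$. For $a=0$ one recovers $b'_l=l^{-3/2}$.

With $t=\ln(T/T_c)$ and $D=d/dt$, the heat capacity is
\[
C_N=(D+D^2)\ln Z_N .
\]
We let $t$ vary in an arbitrary compact interval $\mathcal T$ with $0$ in its interior, and all maxima refer to this interval. The letter $K$ denotes positive constants independent of $N$, $l$ and $t$.

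It will be shown in Section~V that (\ref{rec}) can be brought to the form
\begin{equation}\label{class}
Z_N={\rm const}\cdot\kappa(t)^NU_N,\qquad
nU_n=N\sum_{l=1}^n l\,\theta_l(t)\,e^{\omega_l(n)}U_{n-l},\qquad U_0=1,
\end{equation}
where the constant does not depend on $T$. We study every recursion (\ref{class}) that has the following properties for some $\gamma\in[3/2,2)$.

\begin{itemize}
\item[(a)] The functions $\kappa$ and $\theta_l$ are analytic in a common complex neighbourhood of $\mathcal T$, where $|\theta_l|\le Kl^{-1-\gamma}$. On $\mathcal T$, $\kappa>0$ and $\theta_l\ge K^{-1}l^{-1-\gamma}$.
\item[(b)] Near $s=0$ the sum $g(s,t)=\sum_l\theta_le^{-ls}$ equals $g_1+s^\gamma g_2$, with $g_1,g_2$ analytic in $(s,t)$ and $g_2(0,t)>0$ on $\mathcal T$.
\item[(c)] The sum $\Theta(t)=\sum_l l\theta_l$ satisfies $\Theta(0)=1$ and $D\Theta>0$.
\item[(d)] The numbers $\omega_l(n)$ do not depend on $T$, and $\omega_l(n)=N^{-1}\varphi_l(n/N)+O(N^{-2})$ uniformly. The functions $\varphi_l$ are uniformly bounded and uniformly Lipschitz on $[0,1]$.
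\end{itemize}

We use the designations
\[
\nu=D\Theta(0),\qquad B=g_2(0,0),\qquad \delta=N^{1/\gamma-1},\qquad \varepsilon_\gamma=2/\gamma-1 .
\]
Note that $1/(N\delta^2)=N^{-\varepsilon_\gamma}$ and $\delta\le N^{-\varepsilon_\gamma}$.

\section{Partition function for independent cycles}

In this section and the next, $\omega_l=0$, and we write $Y_N$ for $U_N$. The generating function of the recursion is then $\exp(N\sum\theta_lz^l)$. Hence
\[
Y_N=e^{Ng(0,t)}\Pi_N,\qquad \Pi_N=\frac1{2\pi i}\int_{-i\pi}^{i\pi}e^{N\psi(s,t)}ds,
\]
where, by (b),
\begin{equation}\label{psi}
\psi=s+g(s,t)-g(0,t)=[1-\Theta(t)]s+g_2(0,t)s^\gamma+O(s^2).
\end{equation}
We estimate $\Pi_N$ for complex $t$, so that the derivatives follow from Cauchy's inequality.

On the contour, $\re\psi(ik,0)=-\sum\theta_l(1-\cos lk)$. We keep the terms with $l\le\pi/|k|$ and bound the dependence on $t$ by (a). For small complex $t$ this gives
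\begin{equation}\label{axis}
\re\psi(ik,t)\le K|t||k|-K^{-1}|k|^\gamma,\qquad|k|\le\pi .
\end{equation}

Let $s_*(t)=0$ for $t\le0$. For $t>0$ let $s_*$ be the positive root of $\sum l\theta_le^{-ls}=1$. Put $\phi=s_*+g(s_*,t)$. The bulk heat capacity will be $c=(D+D^2)(\ln\kappa+\phi)$, that is,
\begin{equation}\label{bulk}
c(t)=(D+D^2)\ln\kappa+\Big[g_t+g_{tt}-{\bf 1}_{t>0}\,\frac{g_{st}^2}{g_{ss}}\Big]_{s=s_*},
\end{equation}
with subscripts denoting partial derivatives. Denote by $c_-(t)$ the analytic branch valid for $t\le0$, and put $c_*=c(0)$.

As $t\downarrow0$, property (b) gives $s_*\sim(\nu t/\gamma B)^{1/(\gamma-1)}$, $g_{st}\to-\nu$ and $g_{ss}\sim\gamma(\gamma-1)Bs_*^{\gamma-2}$. Thus $c$ is continuous, and with a constant $J>0$
\begin{equation}\label{J}
c_-(t)-c(t)\sim J\,t^{(2-\gamma)/(\gamma-1)},\qquad J=\frac{8\nu^3}{9B^2}\quad\text{for }\gamma=\tfrac32 .
\end{equation}

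The integral $\Pi_N$ is evaluated in three ranges.

\medskip
1) \emph{The critical window} $|t|\le M\delta$, with any fixed $M$. Put $s=(NB)^{-1/\gamma}\sigma$ and $\xi=\nu B^{-1/\gamma}t/\delta$. By (\ref{psi}),
\[
N\psi=-\xi\sigma+\sigma^\gamma+O\big(N^{-\varepsilon_\gamma}(1+|\sigma|^2)\big).
\]
By (\ref{axis}), both $e^{N\psi}$ and $e^{-\xi\sigma+\sigma^\gamma}$ are bounded on the contour by $\exp(K|\sigma|-K^{-1}|\sigma|^\gamma)$. Therefore, for bounded complex $\xi$,
\[
\Pi_N=(NB)^{-1/\gamma}\big[\mathcal P(\xi)+O(N^{-\varepsilon_\gamma})\big],\qquad
\mathcal P(\xi)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-\xi\sigma+\sigma^\gamma}d\sigma .
\]
The function $\mathcal P$ is a stable density of index $\gamma$. It is positive on the real axis and decays as $|\xi|^{-1-\gamma}$ at $-\infty$~\cite{Zolotarev}. We may therefore take the logarithm near a real segment and differentiate:
\begin{equation}\label{window}
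\frac{C_N}N=c_-(t)+\nu^2B^{-2/\gamma}N^{-\varepsilon_\gamma}(\ln\mathcal P)''(\xi)+O(N^{-2\varepsilon_\gamma}).
\end{equation}
The first derivative contributes $O(1/N\delta)$, which is included in the remainder.

\medskip
2) \emph{The intermediate range.} Take a real $t_1$ with $M_0\delta\le|t_1|\le t_0$, and let $t$ run over the disc $|t-t_1|\le t_0|t_1|$. Put
\[
\ell=|t_1|^{1/(\gamma-1)},\qquad s=\ell\sigma,\qquad\Lambda=N\ell^\gamma\ge M_0^{\gamma/(\gamma-1)},
\]
and write $N\psi=\Lambda\Phi(\sigma)$. As $t_0\to0$, the phase $\Phi$ tends to $\Phi_\pm=\mp\nu\sigma+B\sigma^\gamma$, where the subscript is the sign of $t_1$. By (\ref{psi}) the convergence is uniform on bounded parts of the plane cut along the negative axis. By (\ref{axis}), the part $|\sigma|>R$ of the contour contributes $O(\ell e^{-\Lambda R^\gamma/K})$ when $R$ is large. We fix the contours first, then take $t_0$ small, and then $M_0$ large.

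For $t_1>0$ the function $\Phi_+$ has a simple saddle point $\sigma_0>0$. Replace $[-iR,iR]$ by the other three sides of the rectangle whose right side lies on $\re\sigma=\sigma_0$. On that side $\re\Phi_+$ decreases strictly away from the saddle, because
\[
\partial_k\re\Phi_+(\sigma_0+ik)=-\gamma B\im(\sigma_0+ik)^{\gamma-1}.
\]
On the horizontal sides $\re\Phi_+\le-R^\gamma/K<\Phi_+(\sigma_0)$. The nondegenerate saddle and these strict inequalities persist for $\Phi$, once the path is moved slightly to pass through $s_*(t)/\ell$. Laplace's method gives
\begin{equation}\label{above}
\Pi_N=\ell\Lambda^{-1/2}e^{N\psi(s_*,t)}E(t),
\end{equation}
with $E$ uniformly close to $[2\pi\Phi_+''(\sigma_0)]^{-1/2}$.

For $t_1<0$ take a small fixed $b>0$ and replace $[-ib,ib]$ by the path
\[
-ib\to-b-ib\to-b-i0\to0\to-b+i0\to-b+ib\to ib .
\]
We have $\re\Phi_-'>\nu/2$ near the origin, and $\re\Phi_-(ik)<0$ for $k\ne0$. So everything except the two banks of the cut contributes $O(\ell e^{-\Lambda/K})$. By (b), the banks give
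\[
\frac1\pi\int_0^{b\ell}e^{N[-v+g_1(-v)-g_1(0)+v^\gamma g_2(-v)\cos\pi\gamma]}
\sin\big(Nv^\gamma g_2(-v)|\sin\pi\gamma|\big)\,dv .
\]
After the substitution $v=\ell z/\Lambda$ the integrand is dominated by $K\Lambda^{1-\gamma}z^\gamma e^{-\nu z/2}$. For bounded $z$ the sine may be replaced by its argument. Hence
\begin{equation}\label{below}
\Pi_N=\ell\Lambda^{-\gamma}E(t),
\end{equation}
with $E$ uniformly close to $B\,\Gamma(1+\gamma)|\sin\pi\gamma|/(\pi\nu^{1+\gamma})$.

\medskip
3) \emph{The range} $|t_1|\ge t_0$. Take $\ell=1$ and discs of a small fixed radius, and use $\psi(s,t_1)$ in place of $\Phi_\pm$. For $t_1>0$ integrate over $s_*+ik$, $|k|\le\pi$. There $\re\psi$ has its only maximum at $k=0$, since all $\theta_l>0$. For $t_1<0$ use the same path round the cut, with $1-\Theta(t_1)>0$ in place of $\nu$. This yields (\ref{above}) and (\ref{below}) again, uniformly by compactness.

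\medskip
In ranges 2 and 3, $\ln E$ is analytic and bounded on a disc of radius at least $|t_1|/K$, while $\ell$ and $\Lambda$ are constant on it. Cauchy's inequality gives
\begin{equation}\label{outer}
\Big|\frac{C_N}N-c(t)\Big|\le\frac K{Nt^2},\qquad|t|\ge M_0\delta .
\end{equation}
The three ranges also give a bound that will be needed in Section~V. For large $N$,
\begin{equation}\label{lower}
Y_Ne^{-N\phi}\ge K^{-1}N^{-\gamma}\ge K^{-1}N^{-2},\qquad t\in\mathcal T .
\end{equation}

\section{Main results for independent cycles and free particles}

Equations (\ref{J}), (\ref{window}) and (\ref{outer}) cover the whole interval, so
\begin{equation}\label{unif}
\max_{\mathcal T}|C_N/N-c|\le KN^{-\varepsilon_\gamma}.
\end{equation}

For $\gamma=3/2$, substituting $\sigma=3^{-2/3}v^2$, $\xi=3^{2/3}x$ and shifting $v$ by $x$ gives
\[
\mathcal P=2\cdot3^{-2/3}e^{-2x^3/3}F(x),\qquad F(x)=x\Ai(x^2)-\Ai'(x^2).
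\]
This is the density known from random planar maps~\cite{BFSS}. With $j=Dc_-(0)/J$, formula (\ref{window}) becomes
\begin{equation}\label{airy}
\frac{C_N}N=c_*+\frac{2J^{2/3}}{N^{1/3}}\Psi_j(x)+O(N^{-2/3}),\qquad x=\tfrac12(JN)^{1/3}t,
\end{equation}
\[
\Psi_j(x)=\big(j-\tfrac12\big)x+\tfrac18(\ln F)''(x).
\]
We have $\Psi_j(0)=-\frac18[\Ai(0)/\Ai'(0)]^2\ne0$. Hence the order $N^{-1/3}$ in (\ref{unif}) is exact.

The sign of $\Psi_j$ can be found for all $x$. The Airy equation gives $F'=\Ai(x^2)-2x^2F$ and $F''=(4x^4-6x)F$. For $x\le0$ the second identity yields
\[
F^2(\ln F)''=\int_{-\infty}^x(16v^3-6)F(v)^2dv<0 .
\]
For $x\ge0$ the first one yields $(\ln F)'+2x^2=[x-\Ai'(x^2)/\Ai(x^2)]^{-1}$. This has a negative derivative, since $\Ai'(v)^2-v\Ai(v)^2=\int_v^\infty\Ai^2>0$. Consequently
\begin{equation}\label{sign}
\Psi_j(x)<\big(j-\tfrac12\big)x\quad(x\le0),\qquad\Psi_j(x)<(j-1)x\quad(x\ge0).
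\end{equation}

We can now describe the maxima. Let $c^{\max}=\max_{\mathcal T}c$.

\medskip
1) Suppose $c^{\max}>c_*$. By (\ref{unif}) the maxima of $C_N$ stay away from $t=0$. Then (\ref{outer}) gives $C_N^{\max}/N=c^{\max}+O(N^{-1})$.

2) Suppose $c^{\max}=c_*$ and $\gamma>3/2$. Inside the window, $c_-(t)-c_*=O(\delta)=o(N^{-\varepsilon_\gamma})$. Outside it, $C_N/N\le c_*+KM^{-2}N^{-\varepsilon_\gamma}$ by (\ref{outer}). A density with a power tail is not log-concave, so $\sup(\ln\mathcal P)''>0$. Letting $M\to\infty$ after $N\to\infty$ we obtain
\begin{equation}\label{over}
C_N^{\max}/N=c_*+\big[\nu^2B^{-2/\gamma}\sup(\ln\mathcal P)''+o(1)\big]N^{-\varepsilon_\gamma}.
\end{equation}
Small exponents are thus possible, but the limit is then approached \emph{from above}.

3) Suppose $\gamma=3/2$. By (\ref{unif}) we always have $|C_N^{\max}/N-c^{\max}|\le KN^{-1/3}$. We say that the \emph{cusp condition} holds if $t=0$ is the only point where $c=c^{\max}$, and $1/2<j<1$. In that case $c\le c_*-|t|/K$. Comparing (\ref{outer}) with the value at $t=0$ confines the maximum of $C_N$ to a fixed window. Hence
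\begin{equation}\label{peak}
\frac{C_N^{\max}}N=c_*-\frac A{N^{1/3}}+O(N^{-2/3}),\qquad A=-2J^{2/3}\max_x\Psi_j(x).
\end{equation}
By (\ref{sign}), $A>0$. The scaled position $x$ of the maximum approaches the set of maximizers of $\Psi_j$.

\medskip
In every case we have
\begin{equation}\label{nogo}
C_N^{\max}/N\ge c^{\max}-KN^{-1/3}.
\end{equation}
\emph{A law of the form $C_\infty-AN^{-\varepsilon}$ with $A>0$ therefore requires $\varepsilon\ge1/3$.}

For free particles $\kappa=1$ and $\theta_l=e^{3t/2}l^{-5/2}/\zeta(3/2)$. Property (b) is the standard expansion of the Bose function, with $B=4\sqrt\pi/[3\zeta(3/2)]$. The curve (\ref{bulk}) is the textbook one, whose only maximum is at $T_c$~\cite{Huang}. Here
\[
c_*=\frac{15\,\zeta(5/2)}{4\,\zeta(3/2)}\simeq1.926,\qquad
J=\frac{27\zeta(3/2)^2}{16\pi}\simeq3.666,\qquad j=\frac{3c_*}{2J}\simeq0.788,
\]
so the cusp condition holds. Evaluating the Airy series, one finds the maximum $\Psi_j\simeq-0.204$ at $x\simeq0.370$. To first order in $N^{-1/3}$,
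\begin{equation}\label{free}
\rho\big[\lambda_c^{(N)}\big]^3\simeq\zeta(3/2)-\frac{1.88}{N^{1/3}},\qquad
\frac{C_N^{\max}}N\simeq1.926-\frac{0.969}{N^{1/3}} .
\end{equation}
The first coefficient was fitted as $1.9$ in Ref.~\cite{VR}. Table~I compares (\ref{free}) with the values published there. The residual in the heights is close to $0.8N^{-2/3}$, of the order allowed by (\ref{peak}).

\begin{center}
\begin{tabular}{|r||c|c||c|c|}
\hline\hline
&\multicolumn{2}{c||}{$\rho[\lambda_c^{(N)}]^3$}&\multicolumn{2}{c|}{$C_N^{\max}/N$}\\
$N$&Ref.~\cite{VR}&Eq.~(\ref{free})&Ref.~\cite{VR}&Eq.~(\ref{free})\\\hline
100&2.200&2.207&1.753&1.717\\
500&2.373&2.376&1.816&1.804\\
1000&2.423&2.424&1.837&1.829\\\hline\hline
\end{tabular}

\medskip
TABLE I. Maxima for free particles
\end{center}

\section{Interaction in the circular and free-volume approximations}

We proceed in three steps. First we show that the factors $e^{\omega_l(n)}$ do not change the above laws. Then we bring the hard-sphere recursion to the form (\ref{class}). Finally we prove that it has exactly one transition.

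\medskip
1) \emph{The coupling between cycles.} Iterating (\ref{class}) gives
\begin{equation}\label{comp}
U_N=\sum_{k}\ \sum_{l_1+\dots+l_k=N}e^W\prod_{i=1}^k\frac{Nl_i\theta_{l_i}}{n_i},
\end{equation}
where $n_i=l_i+\dots+l_k$ and $W=\sum_i\omega_{l_i}(n_i)$. Put $X=\sum_iD\ln\theta_{l_i}$ and $X'=\sum_iD^2\ln\theta_{l_i}$. Their summands are bounded, by (a). Averaging with the weights in (\ref{comp}), we have
\begin{equation}\label{var}
(D+D^2)\ln U_N=\langle X+X'\rangle+\langle X^2\rangle-\langle X\rangle^2 .
\end{equation}
The quantity $W$ is of order one. We show that it is nearly constant.

We use the standard representation of a size-biased order by exponential times~\cite{PPY}. Take a Poisson process of points $(l,\tau)$, $\tau>0$, with intensity
\[
d\mathcal N=Nl\theta_l\,e^{-l(s_*+\tau)}d\tau,
\]
and order the points by increasing $\tau$. Integration over ordered times gives the factors $1/n_i$. So the event $\sum l_i=N$ has probability $Y_Ne^{-N\phi}$, and conditioning on it reproduces the weights (\ref{comp}) with $W=0$.

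For a sum $\Sigma=\sum_i\chi(l_i,\tau_i)$, the exponential formula for Poisson processes~\cite{LP} gives
\[
\ln{\sf E}\,e^{\pm(\Sigma-{\sf E}\Sigma)}\le\frac12\int\chi^2e^{|\chi|}d\mathcal N .
\]
If the right side is bounded, then $|\Sigma-{\sf E}\Sigma|\le6\ln N$ except with probability $O(N^{-6})$.

Let $L(\tau)=\sum_{\tau_i>\tau}l_i$, and let $\bar L(\tau)$ be its mean. Extend each $\varphi_l$ as a constant beyond $1$. Call a point \emph{early} if $\tau_i<N^{-1/2}$. The bound applies to $N^{-1/2}$ times each of the following sums:
\begin{itemize}
\item $X$, $X'$ and $W_0=\sum_i\varphi_{l_i}(\bar L(\tau_i)/N)$;
\item the number of early points, whose mean is at most $KN^{1/2}$;
\item the sum of $\tau_i^{-1/4}$ over the other points. Its mean and variance are at most $KN$, because $\sum\theta_ll^{1/2}<\infty$.
\end{itemize}
For fixed $\tau\ge N^{-1/2}$ it also applies to $\frac12N^{-1/2}\tau^{1/4}L(\tau)$. Indeed, in this case $|\chi|\le l\tau/2$, and the integral is at most $\tau^{1/2}\sum l^2\theta_le^{-l\tau/2}\le K$. Hence
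\[
|L(\tau)-\bar L(\tau)|\le12N^{1/2}\tau^{-1/4}\ln N
\]
except with probability $O(N^{-6})$. Given a point at $\tau_i$, the other points form the same Poisson process (Mecke's formula~\cite{LP}). The expected number of non-early points violating this inequality at $\tau=\tau_i$ is therefore $O(N^{-5})$.

Now condition on $\sum l_i=N$. By (\ref{lower}), all these estimates hold together with conditional probability $1-O(N^{-3})$. Since $n_i=l_i+L(\tau_i)$, property (d) then gives
\[
\Big|W-\frac{W_0}N\Big|\le\frac KN\#\{\text{early}\}+\frac K{N^2}\sum_{\text{others}}\big(l_i+|L(\tau_i)-\bar L(\tau_i)|\big)\le\frac{K\ln N}{N^{1/2}} .
\]
On this event $X$ and $X'$ are within $KN^{1/2}\ln N$ of constants, and $W$ is within $KN^{-1/2}\ln N$ of a constant. On its complement we still have $|X|,|X'|\le KN$ and $|W|\le K$. The factor $e^W$ therefore changes (\ref{var}) by at most $K(N^{1/2}\ln N)^2N^{-1/2}\ln N$:
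\begin{equation}\label{transfer}
\frac1N\Big|(D+D^2)\ln\frac{U_N}{Y_N}\Big|\le\frac{K\ln^3N}{N^{1/2}},\qquad t\in\mathcal T .
\end{equation}
This is $o(N^{-1/3})$. \emph{Thus (\ref{unif}), (\ref{airy}) and (\ref{over})--(\ref{nogo}) hold for the whole class (a)--(d), with $O(N^{-1/2}\ln^3N)$ added to the remainders.}

\medskip
2) \emph{Reduction of the hard-sphere recursion.} The free-volume factors in (\ref{b}) are far from unity. However, the substitution
\[
Z_n=\kappa^n\,\frac{w_0w_1\cdots w_{n-1}}{w_n}\,U_n
\]
turns (\ref{rec}) exactly into (\ref{class}), with $\theta_l=yp_l/l$, $y=1/\rho\lambda^3$, and
\[
e^{\omega_1}=e^{\omega_2}=\frac{w_n}{w_{n-1}},\qquad
e^{\omega_l}=\frac{w_nw_{n-3}}{w_{n-1}w_{n-2}}=1-\frac{2\eta^2}{N^2w_{n-1}w_{n-2}}\quad(l\ge3).
\]
Since $w_k\ge1-\eta>0$, property (d) holds with $\varphi_1(v)=\varphi_2(v)=-\eta/(1-\eta v)$ and $\varphi_l=0$ for $l\ge3$.

Put $u=\pi a^2/\lambda^2$, which is proportional to $T$, and
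\[
\kappa(u)=\erfc\sqrt u+2\sqrt{u/\pi}\,e^{-u},\qquad h=-D\ln\kappa,\qquad\mu=\tfrac32+h .
\]
Integration by parts shows that $\pi r^2$ has mean $\mu$ and variance $\mu-h(\mu-u)$ under $f$. In particular $\hat f=1-\mu Q^2/6\pi+O(Q^4)$.

To check (a) and (b), measure lengths in a fixed unit, with wave number $q=Q/\lambda$. The density $f$ is then analytic in $t$ as an element of $L^1\cap L^2$, and $\hat f$ is entire in $q^2$. For real $t$ and $q\ne0$ we have $|\hat f|<1$. By continuity, for $t$ near $\mathcal T$ and a small $q_0$,
\[
|\hat f|\le e^{-q^2/K}\quad(q\le q_0),\qquad|\hat f|\le1-K^{-1}\quad(q\ge q_0).
\]
This gives the upper bound in (a), with $\gamma=3/2$. The lower bound follows from $f^{*l}(0)>0$ and from Laplace's formula $p_l\sim(3/2\mu l)^{3/2}$, which is uniform on $\mathcal T$.

Next, summing the geometric series gives
\[
-g_s=\theta_1e^{-s}+\frac1{2\pi^2\rho}\int_0^\infty\frac{e^{-s}\hat f^{\,2}}{e^s-\hat f}\,q^2dq .
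\]
The range $q>q_0$ is analytic at $s=0$. In the remaining range the denominator has a simple zero $q^2=-k^2$, where $k^2/s$ is analytic and does not vanish. That part is $\int_0^{q_0}H(q^2)\,q^2dq/(q^2+k^2)$, with $H$ analytic in $(q^2,s,t)$. Replacing $H(q^2)$ by $H(-k^2)$ changes it by an analytic function, and
\[
\int_0^{q_0}\frac{q^2dq}{q^2+k^2}=q_0+k\arctan\frac k{q_0}-\frac{\pi k}2 .
\]
Only the last term is singular in $s$. Integration over $s$ proves (b), with $g_2(0,t)=\frac43\sqrt\pi\,y\,(3/2\mu)^{3/2}$.

\medskip
3) \emph{Uniqueness of the transition.} From $u/h=\int_0^\infty(1+v/u)^{1/2}e^{-v}dv$ we see that $h/u$ increases and that $u-\frac12\le h\le u$. Also $Dh=h(\mu-u)\le\frac32h$. For the ring of two particles it follows that
\begin{equation}\label{p2}
p_2=\frac{\kappa(2u)}{2^{3/2}\kappa(u)^2},\qquad d:=D\ln p_2=2h(u)-h(2u)\in[-1,0],\qquad p_2\le2^{-3/2}.
\end{equation}

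Let $S(v)=\sin v/v$ and $S_0=S(Qa/\lambda)$. Then $\hat f$ is the mean of $S(Qr)$, and at fixed $Q$ we have $D\hat f=h(\hat f-S_0)$. We need the elementary inequality
\begin{equation}\label{cusa}
3S(v)\le2+\cos v,
\end{equation}
which holds because $v-3\sin v/(2+\cos v)$ increases. It says that $(1-S)/v^2$ decreases. In addition, $1-S$ increases on $[0,\pi]$ and lies between $1-1/\pi$ and $1+1/\pi$ afterwards. So $1-S(v)\le2[1-S(v')]$ for $v'\ge v$. Averaging these two facts over $r\ge a/\lambda$ gives
\[
\frac u\mu(1-\hat f)\le1-S_0\le2(1-\hat f).
\]
Since the variance of $\pi r^2$ is positive, $h(1-u/\mu)\le1$. We conclude that
\begin{equation}\label{Df}
|\hat f-S_0|\le1-\hat f,\qquad D\hat f\ge-(1-\hat f).
\end{equation}

Below, $\int$ stands for $\int d^3Q/(2\pi)^3$. Differentiation under the integral is justified by (\ref{Df}) and $\hat f=O(Q^{-2})$. Hence
\[
D\sum_{l\ge3}p_l=\int\frac{\hat f^{\,2}(3-2\hat f)}{(1-\hat f)^2}D\hat f\ge-3p_2-\sum_{l\ge3}p_l .
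\]
Using $Dy=\frac32y$, $Dp_1\ge0$, $p_1\ge1$ and (\ref{p2}), we obtain
\[
D\Theta\ge y\Big(\frac32p_1-\frac52p_2+\frac12\sum_{l\ge3}p_l\Big)\ge\frac\Theta3 .
\]
So $\Theta$ increases from $0$ to $\infty$, and (c) is proved.

\medskip
We arrive at the main result. \emph{For every $\eta<1$ the recursion (\ref{rec}), (\ref{b}) has a single transition temperature, given by}
\begin{equation}\label{Tc}
\rho\lambda_c^3=\frac1\kappa+\int\frac{\hat f^{\,2}}{1-\hat f} .
\end{equation}
\emph{Its heat capacity per particle converges to the curve (\ref{bulk}), and for large $N$}
\begin{equation}\label{main}
K^{-1}N^{-1/3}\le\max_{\mathcal T}\Big|\frac{C_N}N-c\Big|\le KN^{-1/3}.
\end{equation}
\emph{Near $T_c$ it has the form (\ref{airy}), with remainder $O(N^{-1/2}\ln^3N)$ and $J=4\mu^3\nu^3/(27\pi y^2)$ taken at $T_c$. The maxima converge at least as fast as $N^{-1/3}$. Under the cusp condition they obey (\ref{peak}) with this remainder, so that $\varepsilon=1/3$.}

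The cusp condition holds on any given $\mathcal T$ when $\rho a^3$ is small enough. Indeed, as $a\to0$ the functions $\kappa,\theta_l,g_1,g_2$ of step 2 tend to the free ones, uniformly in complex neighbourhoods. By the implicit function theorem $\sqrt{s_*}$ continues analytically through $t=0$. So $c$ converges to the free curve together with its one-sided derivatives.

\medskip
It remains to insert the helium parameters of Ref.~\cite{VR}: $a=2.1$~\AA, $\rho=0.02185$~\AA$^{-3}$ and $m^*=1.7m$. They give $\eta\simeq0.848$, $u\simeq0.3093\,T/{\rm K}$ and $y\simeq0.8875\,u^{3/2}$.

For the transition temperature use $\hat f\ge1-\mu Q^2/6\pi$. It implies
\[
\sum_{l\ge4}p_l=\int\frac{\hat f^{\,4}}{1-\hat f}\ge\frac4{\sqrt\pi}\Big(\frac3{2\mu}\Big)^{3/2}\int_0^1(1-v^2)^4dv
=\frac{512}{315\sqrt\pi}\Big(\frac3{2\mu}\Big)^{3/2}.
\]
At $2.05$~K we have $y>0.447$, $p_1>1.35$, $p_2>0.30$ and $\mu<1.92$, so this sum exceeds $0.63$. Hence $\Theta>1$ there, and $T_c<2.05$~K.

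For the heat capacity, drop the negative last term in (\ref{bulk}) and hold $z=e^{-s_*}\le1$ fixed. With $G=\sum_{l\ge2}p_lz^l/l$,
\[
c\le-h-Dh+yp_1z(\mu+\mu^2+Dh)+y\big(\tfrac{15}4G+4DG+D^2G\big).
\]
Since $yp_1z+2yG\le1$, this is at most $\frac32+\mu^2+y(4DG+D^2G)$.

The term $l=2$ contributes $\frac12z^2p_2(4d+d^2+Dd)\le p_2Dh$ to $4DG+D^2G$. The rest of $G$ is $\int\mathcal L(\hat f)$, where
\[
\mathcal L'=\frac{z^3\hat f^{\,2}}{1-z\hat f},\qquad
\mathcal L''=2z^3\hat f+\frac{z^4\hat f^{\,2}(3-2z\hat f)}{(1-z\hat f)^2}.
\]
By (\ref{cusa}) and (\ref{Df}),
\[
D^2\hat f=(Dh+h^2)(\hat f-S_0)+\frac h2\Big(S_0-\cos\frac{Qa}\lambda\Big)\le(Dh+h^2+2h)(1-\hat f).
\]
As $z(1-\hat f)\le1-z\hat f$, the terms with $\mathcal L'$ give at most $p_2(6h+h^2+Dh)$. The second part of $\mathcal L''$ gives at most $3h^2p_2$. The first part gives $2z^3h^2\int\hat f(\hat f-S_0)^2$. Here $S_0$ is the Fourier transform of a probability measure, so $\int\hat f^{\,2}S_0\ge0$ and $\int\hat fS_0^2\le\sup f=e^{-u}/\kappa\le1$. Since also $p_3\le p_2$, this part is at most $2h^2(p_2+1)$. Collecting the terms, we find
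\begin{equation}\label{cb}
c\le\tfrac32+\big(\tfrac32+h\big)^2+y\,(3.2h+4.2h^2).
\end{equation}

The right side increases with $T$. At $2.3$~K, $h<0.48$ and $y<0.535$, so $c<6.8$. At $3$~K, $h<0.665$ and $y<0.795$, so $c<9.4$. All the hard-sphere maxima tabulated in Ref.~\cite{VR} lie below $3$~K, and no sequence of maxima in this range can tend to $13.6$.

A sharper, but approximate, evaluation keeps $p_1$ and $p_2$ exact. For $l\ge3$ it uses two terms of Laplace's expansion:
\[
p_l\simeq\Big(\frac3{2\mu l}\Big)^{3/2}\Big[1+\frac1l\Big(\frac{9(5\mu+2uh)}{16\mu^2}-\frac{15}8\Big)\Big].
\]
Equation (\ref{Tc}) is then solved by $u\simeq0.589$, where $y\simeq0.401$, $h\simeq0.373$, $p_1\simeq1.319$, $p_2\simeq0.309$ and $\sum_{l\ge3}p_l\simeq0.866$. Differentiation gives $\nu\simeq1.53$, $J\simeq7.0$, $c_*\simeq2.5$ and $Dc_-(0)\simeq6.5$. These values satisfy the cusp condition near $T_c$, and (\ref{peak}) reads $C_N^{\max}/N\simeq2.5-0.8N^{-1/3}$.

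The truncation error has not been bounded, so these last numbers are estimates, and the cusp condition at helium density is not proved. Table~II separates the two kinds of statement. The values $2.56$--$2.82$ listed in Ref.~\cite{VR} for $N=12$--$18$ already exceed the estimated limit. We have not recomputed them. If both they and the estimate are right, the sequence of maxima is not monotone.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline\hline
&Fit of Ref.~\cite{VR}&Proved&Estimated\\\hline
$T_c$, K&2.1--2.3&$<2.05$&$1.9$\\
Bulk $C/N$ at $T_c$&13.6&$<6.8$&$2.5$\\
Exponent for the whole curve&---&$1/3$&---\\
Exponent for the maxima&0.0608&$\ge1/3$&$1/3$\\\hline\hline
\end{tabular}

\medskip
TABLE II. The hard-sphere recursion with helium parameters
\end{center}

\section*{Conclusion}

The hard-sphere recursion has been solved at large $N$ for all densities with positive free volume. Its finite-size exponent is $1/3$, and its transition is rounded by the same family of Airy-type functions as for free particles. The hard core changes only $T_c$ and the constants $c_*$, $J$ and $j$. The value $0.0608$, and the closeness of $13.6$ to the measured peak, come from fitting small $N$.

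Changing the cycle weights within the class (a)--(d) does not restore the law (\ref{fit}), because a smaller exponent for the maxima always comes with an approach from above. For real helium, finite-size scaling does suggest a slow approach from below, with exponent $-\alpha/(2-\alpha)<0.01$. A few-particle scheme that reproduces it must lie outside this class.

\end{document}
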